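\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathcal{S}_p(\Lambda)}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[Mosco convergence under the Sobolev inequality]{A characterisation of Mosco convergence and of the limits of Neumann problems under the Sobolev inequality}
\author{Claude}
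\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For open sets satisfying the Sobolev inequality with a uniform constant, we find a necessary and sufficient geometric condition for Mosco convergence of the spaces $W^{1,p}$, in every dimension and for every $1<p<+\infty$. The volumes must converge, and so must the least Euclidean capacity needed to separate two compact sets inside a ball.

We also describe the limit of the Neumann problems when the second condition fails. If the limit set satisfies the Sobolev inequality, quasi every point of its boundary has a bounded number of sides, and every limit problem is a transmission problem between these sides. Thus the Neumann sieve is the only obstruction to stability when volumes converge.

No regularity of the boundaries is assumed. As an application, we characterise the stability of sound-hard acoustic scattering in this class.
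\end{abstract}

\maketitle

\section{Introduction}

We address two questions about open sets $D_n\subset\R^N$ converging to an open set $D$ in the Hausdorff complementary topology. The first is to decide, from the geometry of the sets, whether $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco, that is, whether Neumann problems are stable. The second is to identify the limit problem when they are not. We answer both, for all $N\geq2$ and $1<p<+\infty$, for sets on which the Sobolev inequality holds and whose volumes converge. Convergence of volumes is a known necessary condition for stability.

For Dirichlet problems both answers are classical. Stability is equivalent to the convergence of local capacities of the complements, and every limit is described by a capacitary measure \cite{DMM,DM87,BB}. For Neumann problems the geometric theory consists mostly of sufficient conditions. Uniform extension domains were treated by Chenais \cite{Ch}. In the plane, for $p\leq2$, convergence of areas and a bound on the number of components of the complement are enough \cite{CD,BV,DEP}. In higher dimension there are results for Reifenberg flat boundaries \cite{LM} and, when $p\leq 2$, for boundaries made of Lipschitz hypersurfaces \cite{G,MR,FR}. The most general class of the latter kind is that of Fornoni and Rondi \cite{FR}, who point out that the case $p>2$ is largely open. They also prove uniform Sobolev inequalities for a large subclass, since the stability of scattering problems calls for both properties.

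About the limit problem, the model of instability is the Neumann sieve \cite{Mu,DV}, where a finely perforated crack produces a transmission condition. Cortesani \cite{Co} and Dal Maso, Franzina and Zucco \cite{DFZ} showed that this is the general behaviour of obstacles concentrating on a regular hypersurface. For a $C^1$ hypersurface and $p\leq N$, the paper \cite{DFZ} also characterises the limit through auxiliary minimum problems posed on the perforated sets. Planar examples in which three or more traces interact are given in \cite{EP}.

We show that the two properties studied in \cite{FR} are closely related: the Sobolev inequality by itself provides enough structure for a complete theory of Mosco convergence. Given disjoint compact sets $A^+,A^-\subset D$, let $\kappa_D(A^+,A^-;x,r)$ be the least $p$-capacity, taken in $\R^N$, of a set separating $A^+$ from $A^-$ in $D\cap B_r(x)$. This number involves only the classical capacity and the connected components of open sets. Our first main result, Theorem~\ref{main1}, states that if $D_n$ and $D$ satisfy the Sobolev inequality with a common constant, then Mosco convergence holds if and only if
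\[
|D_n|\to|D|\quad\text{and}\quad \kappa_{D_n}(A^+,A^-;x,r)\to\kappa_D(A^+,A^-;x,r)
\]
for all $A^\pm$ and $x$, and all but countably many $r\in(0,1)$. The theorem covers the Sobolev class of \cite{FR} for every $p$, as well as John domains, whose boundaries may be fractal and have infinitely many components. For $p>N$ the second condition can be replaced by the convergence of the inner diameter distances (Corollary~\ref{largep}). The theorem is false if the critical Sobolev exponent is replaced by any smaller one.

In our second main result, Theorem~\ref{main2}, the sets $D_n$ are arbitrary, with $|D_n|\to|D|$, and only $D$ satisfies the Sobolev inequality. We prove that quasi every $x\in\partial D$ has a bounded number $m(x)$ of sides, on which Sobolev functions have traces $T_1u,\dots,T_{m(x)}u$, and that every limit energy has the form
\[
\int_D\big(|u|^p+|\nabla u|^p\big)+\int_{\partial D}\nu_x\big(T_1u(x),\dots,T_{m(x)}u(x)\big)^p\,d\mu(x).
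\]
Here some of the traces are constrained to agree, and $\nu_x$ is a seminorm vanishing on constant vectors. For $p=2$ the integrand is $\sum c_{ij}(T_iu-T_ju)^2$. It follows that a function can be approximated by $C^\infty(\R^N)$ functions exactly when its traces agree quasi everywhere (Corollary~\ref{smooth}). This is related to the removability theorems of Jones and Smirnov \cite{JS} and, for $p>N$, to the description of boundary values in \cite{Sh}. Sides are not a topological notion. For $p\leq N$, a flat crack with a dense set of holes of small total capacity disconnects no ball, yet it has two sides on a set of positive capacity.

Both theorems rest on a density result, Proposition~\ref{density}, which takes the place of boundary charts. Under the Sobolev inequality, $W^{1,p}(D)$ is generated by its elements of the form $\phi\one_E$, where $\phi$ is a Sobolev function on the whole of $\R^N$. Functions on $D$ need not have extensions, but we show that they have majorants in $W^{1,p}(\R^N)$, and that the majorants of all the level bands of one function can be controlled simultaneously. The proof combines Maz'ya's truncation method \cite{Ma}, a density iteration as in \cite{HKT}, Haj\l asz's pointwise gradients \cite{H} and the Fefferman--Stein inequality \cite{FS}.

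The paper is organised as follows. Section~\ref{setting} contains the notation and the class of open sets. Section~\ref{structure} studies the Sobolev space of one set of the class. The criterion for Mosco convergence is proved in Section~\ref{criterion} and the representation of the limits in Section~\ref{limits}. Section~\ref{scattering} deals with scattering, and the Appendix with subcritical exponents.

\section{Setting and basic properties}\label{setting}

We fix $N\geq2$, $1<p<+\infty$ and a bounded open set $\Omega\subset\R^N$. The sets $D$ and $D_n$ are nonempty open subsets of $\Omega$. Functions on $D$ and their gradients are extended by $0$ outside $D$, and $\|u\|_{W^{1,p}(D)}^p=\int_D(|u|^p+|\nabla u|^p)$. For an open ball $B$, we call $\lambda B$ its concentric dilation and we set $d(E,B)=|E\cap B|/|B|$.

For $r>0$, the Sobolev capacity at scale $r$ of $S\subset\R^N$ is
\[
\Cp_r(S)=\inf\|h\|_r^p,\qquad \|h\|_r^p=\int_{\R^N}\big(|h|^p+r^p|\nabla h|^p\big),
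\]
where $h\in W^{1,p}(\R^N)$, $0\leq h\leq1$ and $h=1$ a.e.\ near $S$. Sets of capacity zero do not depend on $r$, and \emph{q.e.} means outside such a set. Sobolev functions are identified with quasicontinuous Borel representatives. We use the following standard facts \cite{AH,EG}. The infimum does not change if one only requires $h\geq1$ q.e.\ on $S$. Norm convergence implies q.e.\ convergence of a subsequence. If $\phi\in W^{1,p}_{loc}(\R^N)$, then q.e.\ $x$ is a Lebesgue point of $\phi$ and satisfies
\begin{equation}\label{fine}
\lim_{\rho\to0}\rho^{p-N}\int_{B_\rho(x)}|\nabla\phi|^p=0.
\end{equation}
We call $\M$ the algebra $W^{1,p}_{loc}(\R^N)\cap L^\infty(\R^N)$.

\subsection{Mosco convergence}
We write $D_n\to D$ if $\overline\Omega\setminus D_n\to\overline\Omega\setminus D$ in the Hausdorff distance. Every compact subset of $D$ is then contained in $D_n$ for large $n$. Strong and weak convergence of $u_n\in W^{1,p}(D_n)$ refer to the pairs $(u_n,\nabla u_n)$ in $L^p(\Omega;\R^{N+1})$. The spaces $W^{1,p}(D_n)$ \emph{converge in the sense of Mosco} to $W^{1,p}(D)$ if
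\begin{enumerate}[(M1)]
\item all weak limits along subsequences belong to $W^{1,p}(D)$;
\item every $u\in W^{1,p}(D)$ is the strong limit of some $u_n\in W^{1,p}(D_n)$.
\end{enumerate}
Mosco convergence implies $|D_n|\to|D|$. Conversely, if $D_n\to D$ and $|D_n|\to|D|$, then $|D_n\triangle D|\to0$ and (M1) holds. See \cite[Corollary~2.14 and Proposition~2.11]{FR}.

\subsection{The class of open sets}
We write the Sobolev inequality in a form that makes sense for every $p$.

\begin{definition}
We say that $D\in\Sp$ if
\begin{equation}\label{S}
\|v\|_{L^p(D)}\leq\Lambda\,|\{v\neq0\}|^{1/N}\,\|v\|_{W^{1,p}(D)}\quad\text{for any }v\in W^{1,p}(D).
\end{equation}
\end{definition}

\begin{remark}\label{examples}
Suppose that $\|v\|_{L^{q^*}(D)}\leq C\|v\|_{W^{1,q}(D)}$ for one exponent $q\in[1,p]$ with $q<N$, where $q^*=Nq/(N-q)$. H\"older's inequality gives \eqref{S} with exponent $q$. Applying this to $|v|^{p/q}$ gives \eqref{S} with exponent $p$. For $p<N$, \eqref{S} is in fact equivalent to the usual Sobolev inequality, by Corollary~\ref{hat} below.

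Thus the classes $\widehat{\mathcal O}_l$ of \cite[Theorem~4.5]{FR} are contained in some $\Sp$ for every $p$. By \cite{Bo}, the same holds for unions of at most $M$ $c$-John domains. Here $G$ is $c$-John if there is $x_0\in G$, with $\dist(x_0,\partial G)\geq c$, which can be reached from every point of $G$ by a unit speed path $\gamma$ with $\dist(\gamma(t),\R^N\setminus G)\geq ct$.
\end{remark}

Unless otherwise stated, positive constants $c$, $C$ depend only on $N$, $p$ and $\Lambda$.

\begin{lemma}\label{step}
Let $D\in\Sp$, let $B$ be a ball of radius $\rho\leq1$, and let $v\in W^{1,p}(D\cap2B)$ with $0\leq v\leq1$. If $\beta=d(\{v>0\},2B)$, then
\begin{equation}\label{onestep}
d(\{v=1\},B)\leq C_0\,\beta^{p/N}\Big(\beta+\rho^{p-N}\int_{D\cap2B}|\nabla v|^p\Big),
\end{equation}
with $C_0=C_0(N,p,\Lambda)$.
\end{lemma}

\begin{proof}
Apply \eqref{S} to $\zeta v$, where $\zeta\in C_c^\infty(2B)$, $0\leq\zeta\leq1$, $\zeta=1$ on $B$ and $|\nabla\zeta|\leq2/\rho$.
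\end{proof}

We fix once and for all $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
2^NC_0(2^N\theta)^{p/N}\leq1/2.
\end{equation}

\begin{remark}\label{thick}
Let $y\in D\in\Sp$ and $\rho\leq1$, and let $E$ be the component of $D\cap B_\rho(y)$ containing $y$. Then $d(E,B_\rho(y))\geq\theta$. Otherwise \eqref{onestep} with $v=\one_E$ would give $d(E,B_{2^{-k}\rho}(y))\leq2^{-k}\theta$ for all $k$, although $y$ is interior to $E$. Hence $d(D,B_\rho(x))\geq\theta$ for every $x\in\overline D$, and $|\partial D|=0$ by the Lebesgue density theorem.
\end{remark}

\section{The Sobolev inequality and the structure of Sobolev spaces}\label{structure}

Throughout this section $D\in\Sp$.

\subsection{Majorants}
Fix $\eta\in C_c^\infty(B_{11}(0))$ with $\eta\geq\one_{B_{10}(0)}$, and let $\eta_r=r^{-N}\eta(\cdot/r)$. The main point of the next result is that the sum on the left of \eqref{vector} is inside the norm and that $C$ does not depend on $J$.

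\begin{proposition}\label{majorant}
Let $0<r\leq1$ and let $w_1,\dots,w_J\in W^{1,p}(D)$ be nonnegative, with pairwise disjoint sets $\{w_j>0\}$. There exist nonnegative $W_j\in W^{1,p}(\R^N)$ such that $w_j\leq C\eta_r*w_j+W_j$ a.e.\ in $D$ and
\begin{equation}\label{vector}
\Big\|\sum_j\big(r^{-1}W_j+|\nabla W_j|\big)\Big\|^p_{L^p(\R^N)}\leq C\sum_j\int_D|\nabla w_j|^p.
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps we consider a single function $w=w_j$.

\emph{Step 1.} For $k\geq0$, let $\mathcal F_k$ be the family of balls of radius $\rho_k=4^{-k}r$ centred at the points of a maximal $\rho_k$-separated subset of $\R^N$. These balls cover $\R^N$, and their dilations by a fixed factor have bounded overlap. For $B\in\mathcal F_k$ we write $\rho_B=\rho_k$ and
\[
q(B)=\min\{t\geq0\mid d(\{w>t\},2B)\leq\theta\}.
\]
If $q(B)>0$, then $d(\{w\geq q(B)\},2B)\geq\theta$. For $k\geq1$ we also set
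\[
a(B)=\max\{q(B')\mid B'\in\mathcal F_i,\ i<k,\ 4B'\cap4B\neq\emptyset\},\qquad c_B=(q(B)-a(B))^+.
\]
Sums and suprema involving $c_B$ are taken over $\bigcup_{k\geq1}\mathcal F_k$.

Suppose that $c_B>0$. If $B'\in\mathcal F_{k-1}$ contains the centre of $B$, then $4B\subset2B'$ and $q(B')\leq a(B)$. Hence $d(\{w>a(B)\},4B)\leq2^N\theta$. We apply \eqref{onestep}, on the ball $2B$, to $v=\min\{(w-a(B))^+/c_B,1\}$. The left-hand side is at least $\theta$, and by \eqref{theta} the term without the gradient is at most $\theta/2$. Therefore
\[
c_B^p\rho_B^{N-p}\leq C\int_{4B\cap\{a(B)<w<q(B)\}}|\nabla w|^p.
\]
By the definition of $a(B)$, the sets of integration are disjoint for balls of different generations. It follows that
\begin{equation}\label{coeff}
\sum_Bc_B^p\rho_B^{N-p}\leq C\int_D|\nabla w|^p.
\end{equation}

\emph{Step 2.} We claim that, at every Lebesgue point $x\in D$ of $w$,
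\begin{equation}\label{pointwise}
w(x)\leq C\eta_r*w(x)+\sum_Bc_B\one_{8B}(x).
\end{equation}
Let $0<t<w(x)$. A sufficiently small ball $B\ni x$ has $q(B)>t$. If $B\notin\mathcal F_0$ and $a(B)>t$, we replace $B$ by a ball $B'$ of an earlier generation with $4B'\cap4B\neq\emptyset$ and $q(B')>t$, and we repeat. Each step moves the centre by at most $5\rho_{B'}$. Summing a geometric series, we see that the last ball $B^*$ satisfies $x\in8B^*$. Either $a(B^*)\leq t<q(B^*)$, or $B^*\in\mathcal F_0$, in which case $t<q(B^*)\leq C\eta_r*w(x)$ by Chebyshev's inequality. We have covered $(0,w(x))$ by intervals, and adding their lengths gives \eqref{pointwise}.

\emph{Step 3.} Define
\[
g=\sup_B\frac{c_B}{\rho_B}\one_{9B},\qquad W(x)=\int_0^r\Big(\inf_{B_s(x)}g\Big)\,ds.
\]
Then $W\leq rg$, and $\|g\|_{L^p}\leq C\|\nabla w\|_{L^p}$ by \eqref{coeff}. If $\delta=|x-y|$, the inclusion $B_s(y)\subset B_{s+\delta}(x)$ gives
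\[
W(x)\leq\delta g(x)+\int_0^r\Big(\inf_{B_{s+\delta}(x)}g\Big)\,ds\leq|x-y|\,g(x)+W(y).
\]
Taking difference quotients, we obtain $W\in W^{1,p}(\R^N)$ and $|\nabla W|\leq Cg$. If $B\in\mathcal F_k$, $x\in8B$ and $\rho_{k+1}<s<\rho_k$, then $g\geq c_B/\rho_k$ on $B_s(x)$. Hence
\[
W(x)\geq\frac34\sum_{k\geq1}\max_{B\in\mathcal F_k}c_B\one_{8B}(x)\geq c\sum_Bc_B\one_{8B}(x).
\]
By \eqref{pointwise}, a constant multiple $W_j$ of $W$ has the majorisation property.

\emph{Step 4.} Let $g_j$ be the function $g$ associated with $w_j$, and let $f_j=g_j^{1/2}\one_{\{w_j>0\}}$. If $c_B>0$ in the construction for $w_j$, then $f_j\geq(c_B/\rho_B)^{1/2}$ on a subset of $2B$ of measure at least $\theta|2B|$. Thus $g_j\leq C(\mathsf Mf_j)^2$, where $\mathsf M$ is the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality \cite{FS} states that $\mathsf M$ is bounded on $L^{2p}(\R^N;\ell^2)$. Since the sets $\{f_j>0\}$ are disjoint,
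\[
\Big\|\sum_jg_j\Big\|^p_{L^p}\leq C\Big\|\sum_jf_j^2\Big\|^p_{L^p}\leq C\sum_j\|g_j\|^p_{L^p}\leq C\sum_j\int_D|\nabla w_j|^p.
\]
This proves \eqref{vector}.
\end{proof}

Taking $J=1$ and $r=1$, we obtain the following.

\begin{corollary}\label{hat}
For any $u\in W^{1,p}(D)$ there is a nonnegative $\widehat u\in W^{1,p}(\R^N)$ with $|u|\leq\widehat u$ a.e.\ in $D$ and $\|\widehat u\|_{W^{1,p}(\R^N)}\leq C\|u\|_{W^{1,p}(D)}$.
\end{corollary}

\subsection{Cut functions}

\begin{definition}
A \emph{cut} of $D$ is a pair $(\phi,E)$, with $0\leq\phi\in\M$ and $E\subset D$ measurable, such that $\phi\one_E\in W^{1,p}(D)$. We call $\phi\one_E$ a \emph{cut function}.
\end{definition}

By locality of the gradient, $\nabla(\phi\one_E)=\one_E\nabla\phi$. If $(\phi,E)$ and $(\phi',E')$ are cuts, so are $(\phi,D\setminus E)$ and $(\phi\phi',E\cap E')$. A family of cuts is \emph{closed} if it contains $(1,D)$ and is stable under these two operations. A countable family generates a countable closed one.

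\begin{proposition}\label{density}
Cut functions span a dense subspace of $W^{1,p}(D)$. More precisely, let $u\in W^{1,p}(D)$ with $0\leq u\leq1$. For any $J\in\N$ there is a function
\[
\Psi_J(x,t)=\sum_{j=1}^J\phi_j(x)H_j(t),
\]
with $0\leq\phi_j\in\M$ and $H_j:\R\to[0,1]$ Lipschitz, such that every $\phi_jH_j(u)$ is a cut function, $\Psi_J$ is $2$-Lipschitz in $t$, and $\Psi_J(\cdot,u)\rightharpoonup u$ in $W^{1,p}(D)$ as $J\to\infty$.
\end{proposition}

\begin{proof}
Let $\eps=1/J$, $t_j=(j-\frac12)\eps$ and $w_j=(\frac\eps2-|u-t_j|)^+$. Apply Proposition~\ref{majorant} with $r=\eps$, and let $V_j=C\eta_\eps*w_j+W_j\geq w_j$. Since $\sum_jw_j\leq\eps$ and $\sum_j|\nabla w_j|^p\leq|\nabla u|^p$,
\begin{equation}\label{Vj}
\Big\|\sum_j\big(\eps^{-1}V_j+|\nabla V_j|\big)\Big\|_{L^p}\leq C\big(|D|^{1/p}+\|\nabla u\|_{L^p}\big).
\end{equation}
Set $\phi_j=(\eps-4V_j)^+$. Let $H_j$ be $0$ for $t\leq t_j-\eps/4$, $1$ for $t\geq t_j+\eps/4$, and affine in between. The transition intervals are disjoint and $0\leq\phi_j\leq\eps$, so $\Psi_J$ is $2$-Lipschitz in $t$. Moreover, $\phi_j=0$ a.e.\ on $\{|u-t_j|\leq\eps/4\}$, so $\phi_jH_j(u)=\phi_j\one_{\{u>t_j\}}$ is a cut function. Finally, in $D$,
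\[
|\Psi_J(\cdot,u)-u|\leq\eps+4\sum_jV_j,\qquad|\nabla(\Psi_J(\cdot,u))|\leq4\sum_j|\nabla V_j|,
\]
and \eqref{Vj} gives weak convergence. Density follows by truncation and Mazur's lemma.
\end{proof}

\subsection{Sides and traces}

\begin{proposition}\label{sides}
For q.e.\ $x\in\overline D$ there are sets $P_1(x),\dots,P_{m(x)}(x)\subset D$, with $1\leq m(x)\leq1/\theta$, which have lower density at least $\theta$ at $x$, partition $D$ up to sets of density zero at $x$, and have the following properties.
\begin{enumerate}[(i)]
\item For any $u\in W^{1,p}(D)$ and q.e.\ $x\in\overline D$ there is $Tu(x)=(T_iu(x))_i\in\R^{m(x)}$ such that, for every $i$,
\[
\lim_{\rho\to0}\rho^{-N}\int_{P_i(x)\cap B_\rho(x)}|u-T_iu(x)|=0.
\]
The functions $m$ and $T_iu$ are Borel.
\item There is a countable subset of $W^{1,p}(D)$ which, for q.e.\ $x$ and all $i\neq j$, contains a function $u$ with $T_iu(x)\neq T_ju(x)$.
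\item If $u_l\to u$ in $W^{1,p}(D)$, then $Tu_l\to Tu$ q.e.\ along a subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\phi,E)$ be a cut and let $x$ be a Lebesgue point of $\phi$ at which $\phi(x)>0$ and \eqref{fine} holds. Write $e(\rho)=d(E,B_\rho(x))$. Inequality \eqref{onestep} for $v=\min\{2\phi/\phi(x),1\}\one_E$ gives
\[
e(\rho)\leq C_0\,e(2\rho)^{1+p/N}+o(1)\quad\text{as }\rho\to0.
\]
When $e(2\rho)\leq\theta$, the right-hand side is at most $e(2\rho)/2+o(1)$. By iteration, either $e(\rho)\to0$ or $\liminf_{\rho\to0}e(\rho)\geq\theta$.

By Proposition~\ref{density} and separability, there is a countable closed family $(\phi_k,E_k)$ whose cut functions span a dense subspace. For q.e.\ $x\in\overline D$, the sets $E_k$ with $\phi_k(x)>0$ form an algebra of subsets of $D$, and each of them satisfies the above alternative. Modulo sets of density zero at $x$, this algebra has at most $1/\theta$ disjoint nonzero elements, so it is finite. It is nontrivial by Remark~\ref{thick}. We represent each atom by the set $E_k$ of least index with $\phi_k(x)>0$, and we list these sets by increasing index as $P_1(x),\dots,P_{m(x)}(x)$. Their indices are Borel functions of $x$.

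For $u=\phi_k\one_{E_k}$, property (i) holds with $T_iu(x)=\phi_k(x)$ if $P_i(x)\setminus E_k$ has density zero at $x$, and $T_iu(x)=0$ otherwise. This also proves (ii). Given any $u$, take linear combinations $u_l$ of these functions converging to $u$. By Corollary~\ref{hat}, along a subsequence the majorants $h_l$ of $u-u_l$ tend to $0$ q.e. For q.e.\ $x$,
\[
\limsup_{\rho\to0}\frac1{|B_\rho|}\int_{P_i(x)\cap B_\rho(x)}|u-T_iu_l(x)|\leq h_l(x).
\]
As $P_i(x)$ has positive lower density, $T_iu_l(x)$ is a Cauchy sequence, and its limit satisfies (i). Finally, $|T_iu|\leq\widehat u/\theta$ q.e., which gives (iii).
\end{proof}

We call the sets $P_i(x)$ the \emph{sides} of $D$ at $x$. Properties (i) and (ii) determine them q.e., up to order and to sets of density zero, and imply that $m=1$ q.e.\ in $D$. Each $T_i$ is linear and commutes with composition by Lipschitz functions and with products of bounded functions. Moreover, $T_i\phi=\phi$ q.e.\ for $\phi\in\M$.

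\begin{lemma}\label{thin}
Let $w\in W^{1,p}(D)$ be bounded and nonnegative. There are nonnegative $V_l\in W^{1,p}(\R^N)$ such that $V_l\geq w$ a.e.\ in $D$ and $V_l\to0$ q.e.\ on $\{Tw=0\}$.
\end{lemma}

\begin{proof}
Proposition~\ref{majorant} with $r=1/l$ gives majorants $C\eta_{1/l}*w+W^l$, where $W^l\rightharpoonup0$ in $W^{1,p}(\R^N)$. The first term tends to $0$ wherever $Tw=0$. By Mazur's lemma, suitable convex combinations of $\{W^k\}_{k\geq l}$ tend to $0$ strongly and q.e. We take as $V_l$ the same combinations of the majorants.
\end{proof}

\section{A necessary and sufficient condition for Mosco convergence}\label{criterion}

\begin{definition}
Let $A^+$ and $A^-$ be disjoint compact sets. A \emph{wall} between them in an open set $O$ is a relatively closed set $S\subset O$, disjoint from $A^+\cup A^-$, such that no component of $O\setminus S$ meets both $A^+$ and $A^-$. For an open set $G$ we define
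\[
\kappa_G(A^+,A^-;x,r)=\inf\{\Cp_r(S)\mid S\text{ is a wall in }G\cap B_r(x)\}.
\]
\end{definition}

This quantity is finite and nondecreasing in $r$. When $A^\pm$ and $x$ are fixed, we write $\kappa_G(r)$.

We need a relaxed form of the minimum problem. A \emph{plug} in $O$ is a pair $(h,z)$, with $h\in W^{1,p}(\R^N)$, $0\leq h\leq1$ and $z\in W^{1,p}_{loc}(O)$, such that
\[
|z|=1-h\ \text{ a.e.\ in }O,\qquad\pm z\geq0\ \text{ q.e.\ on }A^\pm\cap O.
\]
Note that $|\nabla z|=|\nabla h|$ a.e.\ in $O$.

\begin{lemma}\label{plug}
$\kappa_G(r)$ is the infimum of $\|h\|_r^p$ over all plugs in $O=G\cap B_r(x)$.
\end{lemma}

\begin{proof}
Let $S$ be a wall and let $h$ be admissible for $\Cp_r(S)$. Set $z=1-h$ on the components of $O\setminus S$ that meet $A^+$, and $z=h-1$ elsewhere. Since $z=0$ near $S$, the pair $(h,z)$ is a plug.

Conversely, let $(h,z)$ be a plug and $0<\eps<1$. Choose an open set $O'$ with $\Cp_r(O')<\eps$ such that, on $O\setminus O'$, the function $z$ is continuous and the conditions defining a plug hold everywhere. The sets
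\[
F^\pm=(A^\pm\cap O)\cup(\{\pm z\geq\eps\}\setminus O')
\]
are disjoint and relatively closed in $O$. Let $f$ be continuous on $O$, with $f=\pm1$ on $F^\pm$. Then $\{f=0\}$ is a wall contained in $O'\cup\{h>1-\eps\}$. Its capacity is at most $\eps+(1-\eps)^{-p}\|h\|_r^p$.
\end{proof}

\begin{lemma}\label{lsc}
Let $D_n\to D$ and $|D_n|\to|D|$. Fix $A^\pm\subset D$ and $U=B_r(x)$. Then
\[
\kappa_D(r)\leq\liminf_n\kappa_{D_n}(r).
\]
If $\kappa_{D_n}(r)\to\kappa_D(r)$, there is a plug $(h,z)$ in $D\cap U$ with $\|h\|_r^p=\kappa_D(r)$ such that $z$ is the strong limit, along a subsequence, of functions $z_n\in W^{1,p}(D_n\cap U)$ with $|z_n|\leq1$.
\end{lemma}

\begin{proof}
Take plugs $(h_n,z_n)$ in $D_n\cap U$ with $\|h_n\|_r^p\leq\kappa_{D_n}(r)+1/n$. Along a subsequence realising the lower limit, $h_n\rightharpoonup h$ in $W^{1,p}(\R^N)$ and $z_n\rightharpoonup z$ in $W^{1,p}_{loc}(D\cap U)$, and both converge a.e. Thus $|z|=1-h$. The sign conditions define a closed convex set, so they pass to the limit. Hence $(h,z)$ is a plug, and the inequality follows.

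In the case of convergence, $\|h_n\|_r^p\to\|h\|_r^p=\kappa_D(r)$, so $h_n\to h$ strongly by uniform convexity. Since $|D_n\triangle D|\to0$, the extended gradients $\nabla z_n$ converge weakly to $\nabla z$ in $L^p(U;\R^N)$, and
\[
\int_{D_n\cap U}|\nabla z_n|^p=\int_{D_n\cap U}|\nabla h_n|^p\to\int_{D\cap U}|\nabla h|^p=\int_{D\cap U}|\nabla z|^p.
\]
So they converge strongly. The functions $z_n$ converge by dominated convergence.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $N\geq2$ and $1<p<+\infty$. Let $D_n,D\in\Sp$, with $D_n\to D$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco.
\item $|D_n|\to|D|$ and, for any $x\in\R^N$ and any disjoint compact sets $A^\pm\subset D$,
\begin{equation}\label{walls}
\lim_n\kappa_{D_n}(A^+,A^-;x,r)=\kappa_D(A^+,A^-;x,r)
\end{equation}
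for all $r\in(0,1)$ outside a countable set.
\end{enumerate}
The implication from \textnormal{(a)} to \textnormal{(b)} holds for arbitrary $D$, and the converse holds for arbitrary $D_n$.
\end{theorem}

\begin{proof}
\emph{Necessity.} We know that $|D_n|\to|D|$. By Lemma~\ref{lsc}, it suffices to show that
\begin{equation}\label{usc}
\limsup_n\kappa_{D_n}(r)\leq\kappa_D(s)\quad\text{for }r<s,
\end{equation}
since then \eqref{walls} holds at every continuity point of the monotone function $\kappa_D$.

Let $(h,z)$ be a plug in $D\cap B_s(x)$, and let $0\leq\zeta\in C_c^\infty(B_s(x))$ be equal to $1$ on $B_r(x)$. By (M2), there are $v_n\in W^{1,p}(D_n)$ converging strongly to $\zeta z$. Using a fixed cutoff in $C_c^\infty(D)$, we may assume that $v_n=\zeta z$ near $A^+\cup A^-$ for large $n$. Both $|v_n|$ and $\zeta(1-h)|_{D_n}$ converge strongly to $|\zeta z|$. Hence their difference $e_n$ tends to $0$ in the norm of $W^{1,p}(D_n)$. By Corollary~\ref{hat} applied on $D_n$, we have $\widehat e_n\to0$ in $W^{1,p}(\R^N)$.

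Let $h_n=\min\{h+\widehat e_n,1\}$. Then $|v_n|\geq1-h_n$ in $D_n\cap B_r(x)$. Therefore $h_n$ and
\[
z_n=\max\{h_n-1,\min\{v_n,1-h_n\}\}
\]
form a plug in $D_n\cap B_r(x)$. Since $\|h_n\|_r\leq\|h\|_s+o(1)$, we obtain \eqref{usc}.

\emph{Sufficiency.} We have to prove (M2), and it is enough to do so along a subsequence of any given subsequence. By the compactness of Kuratowski convergence \cite[Theorem~8.5]{DMbook}, we may assume that every strong limit along a subsequence is also a strong limit along the whole sequence. These limits form a closed, hence weakly closed, subspace $Y$ of $W^{1,p}(D)$. It contains the restrictions of the elements of $\M$.

Let $(\phi,E)$ be a cut and $\eps>0$, and set
\[
\sigma=\one_E-\one_{D\setminus E},\qquad\phi_\eps=(\phi-\eps)^+,\qquad\psi=\min\{\phi/\eps,1\}.
\]
We claim that $\phi_\eps\sigma\in Y$. Adding $\phi_\eps$ and letting $\eps\to0$ then gives $\phi\one_E\in Y$, and Proposition~\ref{density} concludes the proof. In what follows, constants may also depend on $\phi$, $\eps$ and $\Omega$.

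Let $0<r<1/3$. Since $\psi\sigma\in W^{1,p}(D)$, there are compact sets $A^+\subset E$ and $A^-\subset D\setminus E$ such that the quasicontinuous representative of $\pm\psi\sigma$ is nonnegative on $A^\pm$ and
\[
|D\setminus(A^+\cup A^-)|\leq r^p.
\]
Let $\{x_k\}$ be a maximal $r$-separated subset of $\overline\Omega$. Let $\zeta_k\in C_c^\infty(B_{2r}(x_k))$ be a partition of unity on $\overline\Omega$, with $|\nabla\zeta_k|\leq C/r$. Choose $r_k\in(2r,3r)$ such that \eqref{walls} holds for $A^\pm$, $x_k$ and $r_k$, and let $U_k=B_{r_k}(x_k)$. The balls $2U_k$ have bounded overlap. We call $k$ \emph{good} if $d(\{\phi>\eps\},2U_k)\geq1/2$.

Let $k$ be good. Then $1-\psi$ vanishes on half of $2U_k$. Its product with a cutoff equal to $1$ on $U_k$ and supported in $2U_k$ forms, together with $\psi\sigma$, a plug in $D\cap U_k$. By the Poincar\'e inequality on the ball $2U_k$,
\[
\kappa_D(A^+,A^-;x_k,r_k)\leq Cr^p\int_{2U_k}|\nabla\psi|^p.
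\]
Let $(h_k,z_k)$ be the optimal plug of Lemma~\ref{lsc}. That lemma gives $\phi_\eps\zeta_kz_k\in Y$. We have $|z_k-\sigma|=h_k$ a.e.\ on $(A^+\cup A^-)\cap U_k$, and $|z_k-\sigma|\leq2$ elsewhere. Hence
\begin{equation}\label{local}
\int_{D\cap U_k}\big(|\phi_\eps(z_k-\sigma)|^p+r^p|\nabla z_k|^p\big)\leq Cr^p\int_{2U_k}|\nabla\phi|^p+C\big|(D\cap U_k)\setminus(A^+\cup A^-)\big|.
\end{equation}
If $k$ is not good, we set $z_k=0$. Then \eqref{local} still holds by the Poincar\'e inequality, since $\phi_\eps$ vanishes on half of $2U_k$.

The sum over $k$ of the right-hand sides of \eqref{local} is at most $Cr^p$. The function $v_r=\phi_\eps\sum_k\zeta_kz_k$ belongs to $Y$ and, since $\sum_k\nabla\zeta_k=0$ in $D$,
\begin{align*}
v_r-\phi_\eps\sigma&=\sum_k\zeta_k\phi_\eps(z_k-\sigma),\\
\nabla v_r&=\nabla\phi_\eps\sum_k\zeta_kz_k+\phi_\eps\sum_k\zeta_k\nabla z_k+\sum_k\phi_\eps(z_k-\sigma)\nabla\zeta_k.
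\end{align*}
Thus $\|v_r-\phi_\eps\sigma\|_{L^p}\leq Cr$ and $\|\nabla v_r\|_{L^p}\leq C$. So $v_r\rightharpoonup\phi_\eps\sigma$ as $r\to0$, and the claim follows.
\end{proof}

For John domains all the assumptions are geometric.

\begin{corollary}
Let every $D_n$ be a union of at most $M$ $c$-John domains, and let $D_n\to D$. Then $D\in\Sp$ for some $\Lambda$ and $|D_n|\to|D|$. Hence Mosco convergence is equivalent to the condition on walls in \textnormal{(b)}.
\end{corollary}

\begin{proof}
We may pass to subsequences and assume that each piece $D_n^i$ converges to an open set $D^i\subset D$ and that its centres converge. Limits of John paths are John paths. So $D^i$ is $c$-John, and every limit of points of $D_n^i$ lies in $\overline{D^i}$. Since $|\partial D^i|=0$, we get $|D_n^i\triangle D^i|\to0$. As $|D\setminus D_n|\to0$, the union of the sets $D^i$ has full measure in $D$. The conclusion follows from Remark~\ref{examples}.
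\end{proof}

\begin{remark}
Cusps along a compact set $Z$ of capacity zero can be allowed. Theorem~\ref{main1} remains true if, for every neighbourhood $O$ of $Z$, inequality \eqref{S} holds on $D$ and on $D_n$, for large $n$, for the functions vanishing in $O$, with a constant $\Lambda(O)$. Indeed, Proposition~\ref{majorant} applies \eqref{S} only to functions that vanish wherever some $w_j$ does. Functions vanishing near $Z$ are dense, so cut functions still span a dense subspace, and sufficiency follows. For necessity, multiply $1-h$, $z$ and $v_n$ by $1-\chi$, where $\chi$ is a smooth cutoff, equal to $1$ near $Z$, with small $W^{1,p}$ norm.
\end{remark}

For $p>N$ capacities can be removed from the statement. Let $\ell_G(x,y)\in[0,+\infty]$ be the infimum of the diameters of the paths joining $x$ and $y$ in $G$.

\begin{corollary}\label{largep}
Let $p>N$ and $D_n,D\in\Sp$, with $D_n\to D$. Mosco convergence holds if and only if $|D_n|\to|D|$ and $\ell_{D_n}(x,y)\to\ell_D(x,y)$ for all $x,y\in D$.
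\end{corollary}

\begin{proof}
We always have $\limsup_n\ell_{D_n}\leq\ell_D$. Assume that Mosco convergence holds and that $\liminf_n\ell_{D_n}(x,y)<\ell_D(x,y)$. Along a subsequence, there are paths $\gamma_n\subset D_n$ from $x$ to $y$ converging in the Hausdorff distance to a compact subset $\Gamma$ of an open set $U$ with $\diam U<\ell_D(x,y)$. The component $E$ of $D\cap U$ containing $x$ does not contain $y$. Take $0\leq\zeta\in C_c^\infty(U)$, equal to $1$ near $\Gamma$, and let $v_n$ converge strongly to $\zeta(\one_E-\one_{D\setminus E})$. By Corollary~\ref{hat} and Morrey's inequality, $|v_n|-\zeta\to0$ uniformly on $D_n$. So $v_n$ has no zero on $\gamma_n$ for large $n$. This contradicts $v_n(x)\to1$ and $v_n(y)\to-1$.

For the converse we prove \eqref{usc}. Let $(h,z)$ be a plug in $D\cap B_s(x)$, and note that $h$ and $z$ are continuous. Let $0<\eps<1/2$ and
\[
U=B_s(x)\cap\{h<1\},\qquad U'=B_r(x)\cap\{h<1-\eps\}.
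\]
Since $z$ does not vanish in $D\cap U$, no path in this set joins $A^+$ to $A^-$. It is enough to show that the same holds in $D_n\cap U'$ for large $n$. In that case $\min\{h/(1-2\eps),1\}$ defines a plug in $D_n\cap B_r(x)$, as in Lemma~\ref{plug}.

Fix $\tau\in(0,1)$ such that $U$ contains the $8\tau$-neighbourhood of $U'$. Choose a compact set $Q\subset D$ containing $A^\pm$, with $|D\setminus Q|<\theta|B_\tau|/2$. Cover $Q$ by finitely many balls of radius less than $\tau$, compactly contained in $D$, and call $\Sigma$ the set of their centres. By Remark~\ref{thick}, for large $n$ every $y\in D_n$ is joined within $D_n\cap B_{2\tau}(y)$ to a point $\pi(y)\in\Sigma$. For $y\in A^\pm$ we take the centre of a ball containing $y$.

Suppose that a path in $D_n\cap U'$ joins $A^+$ to $A^-$. Divide it, at points $y_i$, into arcs of diameter less than $\tau$. Then $\ell_{D_n}(\pi(y_i),\pi(y_{i+1}))\leq5\tau$. Since $\Sigma$ is finite, for large $n$ this implies $\ell_D(\pi(y_i),\pi(y_{i+1}))<6\tau$. We obtain a path from $A^+$ to $A^-$ in $D\cap U$, a contradiction.
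\end{proof}

\section{The limits of Neumann problems}\label{limits}

Define $F_n$ on $L^p(\Omega)$ by $F_n(u)=\|u\|^p_{W^{1,p}(D_n)}$ if $u\in W^{1,p}(D_n)$ and $u=0$ outside $D_n$, and by $F_n(u)=+\infty$ otherwise. Every subsequence of $F_n$ has a further subsequence which $\Gamma$-converges in $L^p(\Omega)$, see \cite[Theorem~8.5]{DMbook}. The second main result gives the form of all these limits. For $\xi\in\R^m$ and $\tau:\R\to\R$ we write $\tau(\xi)=(\tau(\xi_i))_i$.

\begin{theorem}\label{main2}
Let $D\in\Sp$, and let $D_n$ be arbitrary open subsets of $\Omega$ with $D_n\to D$ and $|D_n|\to|D|$. Let $F$ be the $\Gamma$-limit of a subsequence of $F_n$. Then there is a finite Borel measure $\mu$ on $\partial D$, vanishing on sets of capacity zero, and for q.e.\ $x\in\partial D$ there are, with Borel dependence on $x$,
\begin{enumerate}[(i)]
\item a partition of the sides at $x$, which defines the space $L_x\subset\R^{m(x)}$ of the vectors that are constant on each block;
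\item a seminorm $\nu_x$ on $L_x$ such that $\nu_x(\tau(\xi))\leq\Lip(\tau)\nu_x(\xi)$ for every Lipschitz function $\tau$;
\end{enumerate}
with the following property. If $u\in W^{1,p}(D)$ and $Tu(x)\in L_x$ for q.e.\ $x\in\partial D$, then
\begin{equation}\label{formula}
F(u)=\int_D\big(|u|^p+|\nabla u|^p\big)+\int_{\partial D}\nu_x(Tu(x))^p\,d\mu(x),
\end{equation}
and $F(u)=+\infty$ for all other $u\in L^p(\Omega)$. If $p=2$, there are $c_{ij}(x)\geq0$ such that
\[
\nu_x(\xi)^2=\sum_{i<j}c_{ij}(x)(\xi_i-\xi_j)^2.
\]
\end{theorem}

By (ii), $\nu_x$ vanishes on constant vectors. Hence, for every $p$, it is a multiple of the absolute value of the jump wherever there are two blocks.

\begin{proof}
We do not relabel the subsequence.

\emph{Step 1. The energy space.} Let $X=\{F<+\infty\}$. By (M1), $X\subset W^{1,p}(D)$ and $F\geq\|\cdot\|^p_{W^{1,p}(D)}$. Taking sums and differences of recovery sequences, we see that $F^{1/p}$ is a norm on $X$ which inherits the uniform convexity of $L^p$. It is complete because $F$ is lower semicontinuous. So $X$ is reflexive, and it is separable since it embeds into $L^p(\Omega)$. A bounded sequence in $X$ that converges in $L^p$ converges weakly in $X$. Truncation does not increase $F$, so $X_b=X\cap L^\infty$ is dense in $X$. Elements of $X_b$ have uniformly bounded recovery sequences. Consequently $X_b$ is an algebra containing the restrictions to $D$ of the elements of $\M$.

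\emph{Step 2. Energy measures.} Fix a free ultrafilter on $\N$. If $v_n\to u$ in $L^p(\Omega)$ with $F_n(v_n)$ bounded, let $\lambda[v_n]$ be the weak-$*$ limit of $|\nabla v_n|^p\,dx$ along the ultrafilter, as measures on $\overline\Omega$. Its mass is at least $F(u)-\|u\|_{L^p}^p$, with equality for a recovery sequence $u_n$. Apply this to $\zeta v_n+(1-\zeta)u_n$, with $\zeta$ smooth and $0\leq\zeta\leq1$. Since $(v_n-u_n)\nabla\zeta\to0$ in $L^p$, convexity gives $\int\zeta\,d\lambda[u_n]\leq\int\zeta\,d\lambda[v_n]$. Hence
\begin{equation}\label{minimal}
\lambda_u:=\lambda[u_n]\leq\lambda[v_n],
\end{equation}
and $\lambda_u$ does not depend on the recovery sequence. Now take $v_n=\zeta u+(1-\zeta)u_n$, with $\zeta\in C_c^\infty(\R^N\setminus\partial D)$. By \eqref{minimal} and weak lower semicontinuity, $\lambda_u=|\nabla u|^p\,dx$ outside $\partial D$. If $\mu_u$ is the restriction of $\lambda_u$ to $\partial D$, we obtain
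\begin{equation}\label{split}
F(u)=\|u\|^p_{W^{1,p}(D)}+\mu_u(\partial D).
\end{equation}

We record three consequences.
\begin{enumerate}[(E1)]
\item For each Borel set $A$, the map $u\mapsto\mu_u(A)^{1/p}$ is a continuous seminorm on $X$. This follows from \eqref{minimal} and Minkowski's inequality.
\item Suppose that $v_n\in W^{1,p}(D_n)$ converge to $v$ in $L^p$, and that $|\nabla v_n|\leq a|\nabla u_n|+f$, with $a\geq0$ continuous on $\overline\Omega$, $f\in L^p(\Omega)$ and $u_n$ a recovery sequence for $u\in X$. Then $v\in X$ and $\mu_v\leq a^p\mu_u$. This follows from \eqref{minimal} and $|\partial D|=0$.
\item If $u,u^l\in X$, $u^l\to u$ in $W^{1,p}(D)$, $\mu_{u^l}\leq\mu_u$ and $\mu_{u^l}(A)=0$, then $\mu_u(A)=0$. This follows from \eqref{split} and the lower semicontinuity of $F$.
\end{enumerate}
By (E2), for Lipschitz functions $\tau$ and $\phi$,
\begin{equation}\label{rules}
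\mu_{\tau(u)}\leq\Lip(\tau)^p\mu_u\quad(u\in X),\qquad\mu_{\phi u}\leq|\phi|^p\mu_u\quad(u\in X_b).
\end{equation}

Let $Z$ be compact with capacity zero, and take smooth cutoffs $\zeta_l$, equal to $1$ on $Z$ and tending to $0$ in $W^{1,p}(\R^N)$. Applying (E3) to $(1-\zeta_l)u$ gives $\mu_u(Z)=0$ for $u\in X_b$. By density and inner regularity, no $\mu_u$ charges sets of capacity zero. It follows that the second inequality in \eqref{rules} holds for all $\phi\in\M$. Indeed, take uniformly bounded smooth functions $\phi_l$ converging to $\phi$ in $W^{1,p}_{loc}$ and q.e. Then $\phi_lu$ is a Cauchy sequence in $X$ by \eqref{split} and \eqref{rules}, and we pass to the limit.

Next we show that
\begin{equation}\label{locality}
\mu_u(\{Tu=0\})=0\quad\text{for nonnegative }u\in X_b.
\end{equation}
Let $V_l$ be the majorants of $u$ given by Lemma~\ref{thin}, and let $u^\eps=(u-\eps)^+$. Then $u^\eps=\min\{V_l/\eps,1\}u^\eps$. By \eqref{rules} and dominated convergence, $\mu_{u^\eps}(\{Tu=0\})=0$. Letting $\eps\to0$ and using (E3) gives \eqref{locality}.

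\emph{Step 3. The spaces $L_x$.} Let $u\in X$, $0\leq u\leq1$, and let $\Psi_J$ be as in Proposition~\ref{density}. Each cut function $\phi_jH_j(u)$ belongs to $X$. By (E2) applied to $\Psi_J(\cdot,u_n)$, we have $\mu_{\Psi_J(\cdot,u)}\leq2^p\mu_u$. So $\Psi_J(\cdot,u)$ is bounded in $X$ and converges weakly to $u$ in $X$.

Therefore there is a countable closed family of cuts $(\psi_k,G_k)$ such that the functions $v_k=\psi_k\one_{G_k}$ belong to $X$ and span a dense subspace of $X$. We denote by $\bar k$ and $k\wedge l$ the indices of $(\psi_k,D\setminus G_k)$ and $(\psi_k\psi_l,G_k\cap G_l)$.

For q.e.\ $x\in\overline D$ the following holds. If $\psi_k(x)=0$, then $Tv_k(x)=0$. If $\psi_k(x)>0$, then $\one_{G_k}$ has an approximate limit at $x$ along each side, necessarily $0$ or $1$. Thus $Tv_k(x)=\psi_k(x)\one_{I_k}$ for some $I_k\subset\{1,\dots,m(x)\}$. These sets $I_k$ form an algebra. Its atoms $I_{k_1},\dots,I_{k_b}$, with least possible indices, give the partition in (i), and $L_x$ is the span of the vectors $Tv_k(x)$. By Proposition~\ref{sides}(iii), $Tu(x)\in L_x$ q.e.\ for every $u\in X$.

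\emph{Step 4. The seminorms $\nu_x$.} Let $\mu=\sum_k2^{-k}(1+F(v_k))^{-1}\mu_{v_k}$. By (E1), every $\mu_u$ has the form $f_u^p\mu$ with $f_u\geq0$. By differentiation of measures, $f_{u+v}\leq f_u+f_v$ and $f_{tu}=|t|f_u$ hold $\mu$-a.e.

Let $V$ be the space of finitely supported real sequences, with basis $\{e_k\}$. For $\mu$-a.e.\ $x$, the map $a\mapsto f_{\sum a_kv_k}(x)$, defined on rational sequences, extends to a seminorm $n_x$ on $V$. Let $t_x:V\to L_x$ be the linear surjection with $t_x(e_k)=Tv_k(x)$. We claim that $n_x$ vanishes on $\ker t_x$ for $\mu$-a.e.\ $x$.

Let $R_x\subset\ker t_x$ be the span of the vectors
\[
e_k\ \text{ with }Tv_k(x)=0,\qquad\text{and}\qquad\psi_l(x)e_k-e_{k\wedge l}-e_{k\wedge\bar l}\ \text{ for all }k,l.
\]
For $\mu$-a.e.\ $x$, the seminorm $n_x$ vanishes on the vectors of the first kind, by \eqref{locality}. For the second kind, note that $v_{k\wedge l}+v_{k\wedge\bar l}=\psi_lv_k$. So \eqref{rules} gives, for all rational $t$,
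\[
n_x(te_k-e_{k\wedge l}-e_{k\wedge\bar l})\leq|t-\psi_l(x)|\,n_x(e_k),
\]
and we let $t\to\psi_l(x)$. Thus $n_x=0$ on $R_x$.

We now work modulo $R_x$. Let $\psi_k(x)>0$. Using the relations with $l=k_1,\dots,k_b$ in turn, we write $e_k$ as a combination of vectors $e_j$ such that $\psi_j(x)>0$ and $I_j$ is either empty or an atom $I_{k_i}$. In the first case $e_j\equiv0$. In the second case
\[
\psi_{k_i}(x)e_j\equiv e_{j\wedge k_i}\equiv\psi_j(x)e_{k_i}.
\]
Hence $\dim(V/R_x)\leq b=\dim L_x$, so $R_x=\ker t_x$ and the claim is proved.

We define $\nu_x(t_x(a))=n_x(a)$. This is Borel in $x$, because the indices $k_i$ are. Given $u\in X$, approximate it in $X$ by rational combinations $u^l$ of the functions $v_k$. Then $f_{u^l}\to f_u$ in $L^p(\mu)$ and, along a subsequence, $Tu^l\to Tu$ q.e. Hence $f_u=\nu_x(Tu)$ $\mu$-a.e., and \eqref{formula} holds on $X$.

The inequality in (ii) follows, for $\mu$-a.e.\ $x$, by applying \eqref{rules} to rational combinations of the $v_k$ and to piecewise affine functions $\tau$ with rational data, and then by density. On the $\mu$-null set of exceptional points we set $\nu_x=0$.

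\emph{Step 5. Identification of $X$.} Let $\widetilde F$ be the functional described in the statement. We know that $\widetilde F=F$ on $X$, and we must prove that $\widetilde F(u)<+\infty$ implies $u\in X$. By lower semicontinuity, it suffices to approximate $u$ in $L^p$ by elements of $X$ on which $\widetilde F$ is bounded. By (ii), we may truncate and rescale, and assume that $0\leq u\leq1$. Again by (ii), $\widetilde F(\Psi_J(\cdot,u))$ is bounded and $\widetilde F(\phi_jH_j(u))$ is finite. So it is enough to treat a cut function $w=\phi\one_E$ with $\widetilde F(w)<+\infty$.

The set $\mathcal I=\{\zeta\in\M\mid\zeta w\in X\}$ is an ideal of $\M$. Let $V_{k,l}$ be the majorants given by Lemma~\ref{thin} for
\[
w_k=|\psi_kw-\phi v_k|=\phi\psi_k\one_{E\triangle G_k},
\]
and let $\zeta_{k,l}=(\phi\psi_k-V_{k,l})^+$. This function vanishes a.e.\ on $E\triangle G_k$. Hence $\zeta_{k,l}\psi_kw=\zeta_{k,l}\phi v_k\in X$, that is, $\zeta_{k,l}\psi_k\in\mathcal I$.

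For q.e.\ $x\in\overline D$ with $\phi(x)>0$, the vector $Tw(x)/\phi(x)$ has entries $0$ or $1$ and belongs to $L_x$. (In $D$ this is automatic, as $m=1$.) So it equals $\one_{I_k}$ for some $k$ with $\psi_k(x)>0$. Then $Tw_k(x)=0$, and $\zeta_{k,l}(x)>0$ for large $l$. It follows that the functions
\[
\chi_l=l\sum_{k,j\leq l}\zeta_{k,j}\psi_k\in\mathcal I
\]
increase to $+\infty$ q.e.\ on $\overline D\cap\{\phi>0\}$.

Fix $\eps>0$ and let $Z_l=\overline D\cap\{\phi\geq\eps\}\cap\{\chi_l\leq1\}$. After the removal of an open set of arbitrarily small capacity, these sets are compact and decreasing, with empty intersection. Hence $\Cp_1(Z_l)\to0$. Choose $h_l\to0$ in $W^{1,p}(\R^N)$, with $0\leq h_l\leq1$ and $h_l=1$ near $Z_l$, and let
\[
\zeta=(1-h_l)\Big(1-\frac\eps{\max\{\phi,\eps\}}\Big)\in\M.
\]
Since $\zeta=0$ a.e.\ on $D\cap\{\chi_l\leq1\}$, we have
\[
\zeta w=\frac{\zeta}{\max\{\chi_l,1\}}\,\chi_lw\in X.
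\]
Moreover, $\nu_x(T(\zeta w))\leq\nu_x(Tw)$, and $\zeta w=(1-h_l)(\phi-\eps)^+\one_E$ converges to $w$ in $W^{1,p}(D)$ as first $l\to\infty$ and then $\eps\to0$. Thus $w\in X$.

\emph{Step 6. The case $p=2$.} By \eqref{minimal}, $\mu_{u+v}+\mu_{u-v}\leq2\mu_u+2\mu_v$. Applying this to $u+v$ and $u-v$ gives equality. So, after discarding another $\mu$-null set, $\nu_x^2$ is a quadratic form. For distinct blocks $I$ and $I'$, property (ii) with $\tau(t)=|t|$ gives $\nu_x(\one_I+\one_{I'})\leq\nu_x(\one_I-\one_{I'})$. Thus the off-diagonal coefficients of the form are nonpositive. Since it vanishes on constants, it has the stated expression.
\end{proof}

\begin{remark}
If $u_n\rightharpoonup u$ in $L^p(\Omega)$ with $F_n(u_n)$ bounded, then $u_n\to u$ in measure. By truncation, $F(u)\leq\liminf_nF_n(u_n)$. Hence, for $f\in L^{p'}(\Omega)$, the solutions of the Neumann problems for $-\Delta_pu+|u|^{p-2}u=f$ in $D_n$ converge weakly, along the subsequence, to the minimiser of $F(u)/p-\int fu$. We do not address whether every functional of the form \eqref{formula} occurs as a limit. For a $C^1$ crack and $p\leq N$, see \cite{DFZ}.
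\end{remark}

We deduce a characterisation of the sets that are stable under every perturbation with converging volumes.

\begin{corollary}\label{smooth}
Let $D\in\Sp$, with $\overline D\subset\Omega$, and let $H$ be the closure of $C^\infty(\R^N)$ in $W^{1,p}(D)$. Then $u\in H$ if and only if $T_1u=\dots=T_{m}u$ q.e.\ on $\partial D$. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item $m=1$ q.e.\ on $\partial D$.
\item $H=W^{1,p}(D)$.
\item Mosco convergence holds whenever $D_n\to D$ and $|D_n|\to|D|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Elements of $H$ have equal traces, by Proposition~\ref{sides}(iii). Let $D_n$ be the $1/n$-neighbourhood of $D$ with a finite $1/n$-dense subset of $\partial D$ removed. Then $D_n\to D$ and $|D_n|\to|\overline D|=|D|$. Finite sets are removable for $W^{1,p}$, so the elements of $W^{1,p}(D_n)$ restrict to elements of $H$. Since $H$ is weakly closed, the domain $X$ of any $\Gamma$-limit is contained in $H$. By Theorem~\ref{main2}, $X$ contains every function with equal traces. This proves the first assertion and, by Proposition~\ref{sides}(ii), the equivalence of (i) and (ii). Condition (ii) clearly implies (M2), hence (iii). Finally, (iii) applied to the above sequence gives (ii).
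\end{proof}

\section{Application to sound-hard scattering}\label{scattering}

A \emph{scatterer} is a compact set $K$ with connected complement. We take $K\subset\overline{B_R(0)}$, $\Omega=B_{R+1}(0)$ and $D=\Omega\setminus K$. For $k>0$ and $d\in\mathbb S^{N-1}$, the total field $u(K,k,d)$ is the weak solution of $\Delta u+k^2u=0$ in $\R^N\setminus K$, with homogeneous Neumann condition, such that $u-\mathrm e^{\mathrm ikx\cdot d}$ satisfies the Sommerfeld radiation condition.

If $D\in\mathcal S_2(\Lambda)$, Corollary~\ref{hat} gives a uniform embedding of $W^{1,2}(D)$ into $L^q(D)$ for some $q>2$. So the embedding into $L^2(D)$ is compact, and exterior Neumann problems are uniquely solvable by the Fredholm alternative and Rellich's lemma. By \cite[Theorem~5.9]{FR}, this uniform embedding and Mosco convergence imply the strong convergence of the total fields. We can now state exactly when stability holds.

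\begin{theorem}
Let $K_n,K\subset\overline{B_R(0)}$ be scatterers, with $K_n\to K$ in the Hausdorff distance and $|K_n|\to|K|$. Assume that $D_n=\Omega\setminus K_n$ and $D=\Omega\setminus K$ belong to $\mathcal S_2(\Lambda)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Condition \textnormal{(b)} of Theorem~\ref{main1} holds with $p=2$.
\item $u(K_n,k,d)\to u(K,k,d)$ strongly in $\Omega$, for all $k>0$ and all $d$.
\item The same convergence holds for one $k>0$ and all $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main1} and the result just quoted, we only need to show that (iii) implies (M2). The space $Y\subset W^{1,2}(D;\mathbb C)$ of strong limits is closed. It contains the fields $u^d=u(K,k,d)$ and all functions vanishing near $K$. Let $\Phi$ be a continuous linear functional vanishing on $Y$. Let $v$ be the radiating solution of
\[
\int_{\R^N\setminus K}(\nabla v\cdot\nabla\varphi-k^2v\varphi)=\Phi(\varphi|_D)
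\]
for all $\varphi\in W^{1,2}(\R^N\setminus K;\mathbb C)$ with bounded support. Then $\Delta v+k^2v=0$ in $\R^N\setminus K$. Green's formula gives, for $s>R+1$,
\[
0=\Phi(u^d)=\int_{\partial B_s(0)}\Big(v\frac{\partial u^d}{\partial r}-u^d\frac{\partial v}{\partial r}\Big).
\]
The radiating part of $u^d$ does not contribute, and the plane wave gives a nonzero multiple of the far-field pattern of $v$ in the direction $-d$, see \cite{CK}. By Rellich's lemma and the connectedness of $\R^N\setminus K$, we get $v=0$. Hence $\Phi=0$ and $Y=W^{1,2}(D;\mathbb C)$.
\end{proof}

\appendix

\section{The role of the critical exponent}

Let $1<p<N$. We use a thick sieve, of the kind studied in \cite{DV}, to show that Theorem~\ref{main1} fails if the sets $D_n$ are only assumed to have uniform embeddings of $W^{1,p}$ into $L^q$ for every $q<p^*$.

Let $\Omega=(0,1)^{N-1}\times(-1,1)$ and $D=\Omega\setminus\{x_N=0\}$. Divide $(0,1)^{N-1}$ into cubes of side $1/n$. Let $H_n$ be the union of the $(N-1)$-dimensional open balls of radius $a_n=n^{-(N-1)/(N-p)}$ concentric with these cubes. For $t\geq1$ and large $n$, set
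\[
D_n^t=\{(x',x_N)\in\Omega\mid|x_N|>ta_n\text{ or }x'\in H_n\}.
\]
We take $t_n=\log n$ and $D_n=D_n^{t_n}$, so that $D_n\to D$ and $|D_n|\to|D|$.

\emph{The embeddings are uniform.} The two halves of $D_n^1$ are uniformly John. A piecewise affine change of $x_N$, with bi-Lipschitz constant at most $t_n$, maps $D_n^1$ onto $D_n$. Hence $\|v\|_{L^{p^*}(D_n)}\leq Ct_n^C\|v\|_{W^{1,p}(D_n)}$. On the channels, H\"older's inequality gives an $L^q$ bound with the additional factor $(2t_na_n)^{1/q-1/p^*}$, which absorbs $t_n^C$. The rest of $D_n$ consists of two boxes, on which the embedding is uniform.

\emph{Mosco convergence holds.} It is enough to approximate $\phi\one_{\{x_N>0\}}$ for smooth $\phi$. Replace the indicator function by an affine transition across $|x_N|<t_na_n$. The additional energy is at most
\[
C(na_n)^{N-1}(t_na_n)^{1-p}+o(1)=Ct_n^{1-p}+o(1)\to0.
\]

\emph{Condition \eqref{walls} fails.} Let $x=(x',0)$ be the centre of $\Omega$, and let $B'\subset\R^{N-1}$ be the closed ball of centre $x'$ and radius $1/8$. Take $A^\pm=B'\times\{\pm1/8\}$ and $r\in(1/4,1/2)$. Then $\kappa_D(r)=0$.

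A wall in $D_n\cap B_r(x)$ meets every vertical segment from $A^-$ to $A^+$ over $H_n\cap B'$. By Steiner symmetrisation, its capacity is at least that of $(H_n\cap B')\times\{0\}$. Let $h$ be admissible for the latter. Let $\bar h_i$ be its mean on the $N$-dimensional cube $Q_i$ of side $1/n$ centred at the $i$-th hole contained in $B'$. There are at least $cn^{N-1}$ such holes, and each has capacity comparable to $a_n^{N-p}=n^{1-N}$. The Poincar\'e and trace inequalities give
\[
n^{1-N}|1-\bar h_i|^p\leq C\int_{Q_i}|\nabla h|^p,\qquad\sum_in^{1-N}\bar h_i^p\leq n\int_{\{|x_N|<1/n\}}h^p\leq C\|h\|_r^p.
\]
Adding these estimates, we obtain $\|h\|_r^p\geq c$. Hence $\liminf_n\kappa_{D_n}(r)>0$ for every $r\in(1/4,1/2)$.

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{Bo} B. Bojarski, Remarks on Sobolev imbedding inequalities, in \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988.

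\bibitem{BB} D. Bucur and G. Buttazzo, \emph{Variational Methods in Shape Optimization Problems}, Birkh\"auser, 2005.

\bibitem{BV} D. Bucur and N. Varchon, Boundary variation for a Neumann problem, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29 (2000).

\bibitem{CD} A. Chambolle and F. Doveri, Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{Ch} D. Chenais, On the existence of a solution in a domain identification problem, \emph{J. Math. Anal. Appl.} 52 (1975).

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, Springer, 1998.

\bibitem{Co} G. Cortesani, Asymptotic behaviour of a sequence of Neumann problems, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{DM87} G. Dal Maso, $\Gamma$-convergence and $\mu$-capacities, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 14 (1987), 423--464.

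\bibitem{DMbook} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DEP} G. Dal Maso, F. Ebobisse and M. Ponsiglione, A stability result for nonlinear Neumann problems under boundary variations, \emph{J. Math. Pures Appl.} 82 (2003).

\bibitem{DFZ} G. Dal Maso, G. Franzina and D. Zucco, Transmission conditions obtained by homogenisation, \emph{Nonlinear Anal.} 177 (2018), 361--386.

\bibitem{DMM} G. Dal Maso and U. Mosco, Wiener's criterion and $\Gamma$-convergence, \emph{Appl. Math. Optim.} 15 (1987).

\bibitem{DV} T. Del Vecchio, The thick Neumann's sieve, \emph{Ann. Mat. Pura Appl.} 147 (1987).

\bibitem{EP} F. Ebobisse and M. Ponsiglione, A duality approach for variational problems in domains with cracks, arXiv:math/0212188.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FS} C. Fefferman and E.~M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971).

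\bibitem{FR} M. Fornoni and L. Rondi, Mosco convergence of Sobolev spaces and Sobolev inequalities for nonsmooth domains, arXiv preprint, 2022.

\bibitem{G} A. Giacomini, A stability result for Neumann problems in dimension $N\geq3$, \emph{J. Convex Anal.} 11 (2004).

\bibitem{H} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996).

\bibitem{HKT} P. Haj\l asz, P. Koskela and H. Tuominen, Sobolev embeddings, extensions and measure density condition, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{JS} P.~W. Jones and S.~K. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, \emph{Ark. Mat.} 38 (2000).

\bibitem{LM} A. Lemenant and E. Milakis, A stability result for nonlinear Neumann problems in Reifenberg flat domains in $\R^N$, \emph{Publ. Mat.} 55 (2011).

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, Springer, 2011.

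\bibitem{MR} G. Menegatti and L. Rondi, Stability for the acoustic scattering problem for sound-hard scatterers, \emph{Inverse Probl. Imaging} 7 (2013).

\bibitem{Mu} F. Murat, The Neumann sieve, in \emph{Nonlinear Variational Problems}, Res. Notes in Math. 127, Pitman, 1985.

\bibitem{Sh} P. Shvartsman, On the boundary values of Sobolev $W^1_p$-functions, arXiv:1003.1697.

\end{thebibliography}

\end{document}
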